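\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cV{\mathcal{V}}
\def\fK{\mathfrak{K}}
\def\fn{\mathfrak{n}}
\def\Op{\operatorname{Op}}
\def\Lip{\operatorname{Lip}}
\def\sign{\operatorname{sign}}
\def\supp{\operatorname{supp}}

\newtheorem{thm*}{Theorem}
\newtheorem{cor*}[thm*]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition*}[thm*]{Definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark*}[thm*]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Finite-summability and polynomial growth]{Finite-summability for crossed products by groups of polynomial growth}
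\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $K$-homology class of $C(X)\rtimes\Gamma$ has a finitely summable unbounded representative if $\Gamma$ has polynomial growth, $X$ is a finite-dimensional compact metrizable space, and the action is topologically free and non-wandering. The action need only be continuous. The dense subalgebra is found by interpolation in irreducible representations. The same method shows that on a simple unital nuclear $C^*$-algebra with a trace and the UCT, every class is $p$-summable for all $p>1$. For smooth actions with polynomially growing derivatives, we obtain cycles on the algebraic crossed product. We also show that this last conclusion fails for a hyperbolic automorphism of the torus, and that a countable subshift carries a class which is not finitely summable on any dense subalgebra.
\end{abstract}

\maketitle

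\section{Introduction}

Every $K$-homology class of a separable $C^*$-algebra has an unbounded representative \cite{BJ}. It is much harder to decide whether the representative can be chosen finitely summable. This is the property that gives a spectral triple a dimension and a Chern character in cyclic cohomology \cite{Co94}. Connes \cite{Co89} showed that a finitely summable unbounded cycle forces the existence of a trace. For bounded cycles, there are positive results on Cuntz--Krieger algebras, hyperbolic groups and Smale spaces \cite{GM,EN,Ge}, a counterexample built from spheres of unbounded dimension \cite{GM}, and an obstruction for higher rank lattices \cite{Pu}.

This paper concerns crossed products. Spectral triples extend to crossed products by equicontinuous actions \cite{HSWZ}, and Lorenzo \cite{Lo} used this to exhaust the $K$-homology of odometers. Without equicontinuity one can construct twisted spectral triples \cite{La}. Deeley, Goffeng and Lorenzo \cite[Theorem 7]{DGL} state that all classes are finitely summable when a finitely generated nilpotent group acts on a finite CW-complex. They expect the same for all groups of polynomial growth \cite[Remark 8]{DGL}.

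There are two versions of this question. One can ask for summability on a subalgebra containing the group and a dense subalgebra of $C(X)$. One can also leave the dense subalgebra free, as in \cite[Problem 3.19]{DGL}. The argument of \cite{DGL} aims at the first version, and we show that this version is false already for an action of $\Z$ on the two-torus. We recover it, for all groups of polynomial growth, under a bound on the derivatives of the action. Our main theorem concerns the second version and needs no such bound. Its proof does not use the $\gamma$-element. We first construct a cycle for which the algebra is only approximately smooth, and then use Kaplansky's density theorem to find elements that are exactly smooth.

\section{Main results}

All $C^*$-algebras below are separable and unital. An unbounded cycle $(\cH,D)$ on $A$ is \emph{$p$-summable} if $(1+D^2)^{-1/2}\in\mathcal L^p$. Unless another order is specified, cycles have order one: $[D,a]$ is bounded for $a$ in a dense $*$-subalgebra.

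\begin{definition*}
A finitely generated group $\Gamma$ has polynomial growth of degree $d\in\mathbb N$ if its word balls satisfy $|B(R)|=O(R^d)$. An action of $\Gamma$ on $X$ is \emph{topologically free} if the points with trivial stabilizer are dense. It is \emph{non-wandering} if for every non-empty open set $U$ there is $g\neq e$ with $gU\cap U\neq\emptyset$.
\end{definition*}

An action of an infinite group that preserves a probability measure of full support is non-wandering.

\begin{thm*}
\label{main}
Let $\Gamma$ have polynomial growth of degree $d$ and act by homeomorphisms on a compact metrizable space $X$ of finite covering dimension. If the action is topologically free and non-wandering, then every class in $K^*(C(X)\rtimes\Gamma)$ is represented by a $p$-summable unbounded cycle, for any
$$p>8d+6+2^{2d+3}(\dim X+1).$$
\end{thm*}

We have not optimized this bound. When there is a dense orbit it can be improved, and $\dim X$ plays no role. The growth of a $C^*$-algebra, used in the next statement, is defined in Definition \ref{growth}.

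\begin{thm*}
\label{prim}
Suppose that $A$ has a faithful irreducible representation whose image contains no non-zero compact operator.
\begin{enumerate}
\item Every class in $K^*(A)$ is represented by a Fredholm module with $F=F^*$ such that $F^2-1$ and $[F,a]$ have finite rank for all $a$ in a dense $*$-subalgebra.
\item If $A$ is nuclear and has growth at most $d$, then every odd class is represented by a $p$-summable unbounded cycle for any $p>d+1$, and every even class for any $p>d$.
\end{enumerate}
In particular, {\rm(2)} applies to $C(X)\rtimes\Gamma$ if $\Gamma$ has polynomial growth of degree $d$ and acts topologically freely, with a dense orbit, on a compact metrizable space without isolated points.
\end{thm*}

Part (1) settles the bounded version of \cite[Problem 3.19]{DGL} for all infinite-dimensional simple unital $C^*$-algebras. It is consistent with \cite{Pu}, where the subalgebra is required to be the group ring. Part (2) shows that Connes' obstruction is the only one for a large class of simple algebras.

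\begin{cor*}
\label{simple}
Let $A$ be infinite-dimensional, simple and nuclear, and satisfy the UCT. If $A$ has a tracial state, then every class in $K^*(A)$ is represented by a $p$-summable unbounded cycle for any $p>1$. This applies to crossed products by minimal topologically free actions of countably infinite amenable groups. The bound $p>1$ is optimal for every odd class that pairs non-trivially with $K_1(A)$.
\end{cor*}

In these results we have no control over the dense subalgebra. The next theorem prescribes it, and allows stabilizers and wandering sets. Spectral triples of higher order are defined as in \cite[Definition 3.1]{DGL}.

\begin{thm*}
\label{tame}
Let $\Gamma$ have polynomial growth and act smoothly on a closed manifold $X$. Suppose that $\|dg\|_\infty=O((1+|g|)^k)$ for some $k\geq0$. Then every class in $K^*(C(X)\rtimes\Gamma)$ is represented by a finitely summable spectral triple of order $k+1$ on $\Lip(X)\rtimes_{\rm alg}\Gamma$.
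\end{thm*}

The hypothesis on the derivatives cannot be dropped from Theorem \ref{tame}, and the non-wandering hypothesis cannot be dropped from Theorem \ref{main}.

\begin{thm*}
\label{counter}
\leavevmode
\begin{enumerate}
\item Let $\Z$ act on $\T^2$ by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. There is a class in $K^0(C(\T^2)\rtimes\Z)$ with no representative that is finitely summable on a $*$-subalgebra containing $\Z$ and a dense subalgebra of $C(\T^2)$.
\item There is a topologically free action of $\Z$ on a countable compact metrizable space $X$, and a class in $K^0(C(X)\rtimes\Z)$, with no representative that is finitely summable on any dense $*$-subalgebra.
\end{enumerate}
Both statements hold for bounded cycles and for unbounded cycles of any order.
\end{thm*}

\begin{remark*}
The proof of \cite[Theorem 7]{DGL} uses the cycles of \cite[Theorem 4]{DGL} and asserts that they are finitely summable spectral triples on $\Lip(X)\rtimes_{\rm alg}\Gamma$. Theorem \ref{counter}(1) shows that this is impossible in general. The problem is that a Lipschitz function on $X$, pulled back to $X\times Z$, can have an exponentially growing gradient in an invariant metric. For this particular action, Theorem \ref{prim} gives finite-summability on another dense subalgebra.

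We neither prove nor disprove finite-summability for \emph{all} actions on finite CW-complexes when the subalgebra is left free. What remains open are the actions outside the scope of Theorem \ref{tame} that have a wandering open set or are not topologically free.
\end{remark*}

The paper is organized as follows. Section \ref{secprel} constructs approximately smooth cycles. Section \ref{secint} contains the interpolation argument, and Section \ref{secdyn} the dynamical input. The positive results are proved in Section \ref{secproof}. The examples in Section \ref{secex} prove Theorem \ref{counter}.

\section{Preliminaries on weighted Fredholm modules}
\label{secprel}

Representations are unital and Hilbert spaces are separable. In the ungraded case all operators count as even. When we say that $[D,Y]$ is bounded, we include that $Y$ preserves the domain of $D$. For self-adjoint $D$, and smooth $\omega$ with compactly supported derivative, Fourier inversion gives
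\begin{equation}
\label{comm}
\|[\omega(D),Y]\|\leq\|\widehat{\omega'}\|_{L^1}\|[D,Y]\|.
\end{equation}
We fix smooth functions $\theta_j\geq0$ on $[0,\infty)$ with $\sum_{j\geq0}\theta_j^2=1$. We take $\theta_0$ supported in $[0,2]$, and $\theta_j(t)=\theta_1(2^{1-j}t)$ supported in $[2^{j-1},2^{j+1}]$ for $j\geq1$.

\begin{definition}
A \emph{weighted module of degree $p$} is a Fredholm module $(\pi,\cH,F)$ with $F=F^*$, together with an even self-adjoint operator $N\geq1$ such that $N^{-1}\in\mathcal L^q$ for all $q>p$, and $[N,F]$ and $(F^2-1)N$ are bounded. An even bounded operator $Y$ is \emph{regular} if $[N,Y]$ and $[F,Y]N$ are bounded.
\end{definition}

The next lemma is in the spirit of \cite{SWW}.

\begin{lemma}
\label{lift}
For a weighted module of degree $p$ there is a self-adjoint $D$, odd in the graded case, such that $\sign D-F$ is compact, $(1+D^2)^{-1/2}\in\mathcal L^q$ for all $q>p$, and $[D,Y]$ is bounded for all regular $Y$.
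\end{lemma}

\begin{proof}
Let $P_\pm$ be the spectral projections of $F$ for the two open half-lines. The self-adjoint operator $P_\pm-(1\pm F)/2$ is a bounded Borel function of $F$ times $F^2-1$. Its products with $N$ on either side are therefore bounded. It follows that $[N,P_\pm]$ is bounded and that $P_+NP_++P_-NP_-$ is a bounded perturbation of $N$. Take $D=P_+NP_+-P_-NP_-$. This is a bounded perturbation of $FN$.
\end{proof}

\begin{definition}
\label{growth}
We say that $A$ has \emph{growth at most $d$} if it has a faithful representation $\rho$, with no non-zero compact operators in its image, and there is a self-adjoint $N\geq1$ with the following properties: $N^{-1}\in\mathcal L^q$ for all $q>d$, and $\rho(A)$ lies in the norm closure of $\{Y:[N,Y]\text{ is bounded}\}$.
\end{definition}

\begin{example}
\label{exgrowth}
For $y\in X$, let $\pi_y$ be the representation of $C(X)\rtimes\Gamma$ on $\ell^2(\Gamma)$ given by $\pi_y(f)e_g=f(gy)e_g$ and $\pi_y(u_h)e_g=e_{hg}$. Choose a dense sequence $(y_i)$ in which each term occurs infinitely often, and put $\rho=\bigoplus_i\pi_{y_i}$ and $N=|g|+2^i$. This shows that the crossed product has growth at most $d$ if $\Gamma$ has polynomial growth of degree $d$.

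A quasidiagonal algebra has growth $0$. Indeed, it has a faithful representation without compact operators that is block diagonal, with finite-dimensional blocks, modulo compact operators. We let $N$ be a rapidly increasing scalar on the blocks; compare \cite{SZ}.
\end{example}

Cycles in which the algebra only lies in the closure of the Lipschitz operators appear in \cite{DM}. In that sense, finite-summability is easy to obtain.

\begin{lemma}
\label{weak}
Suppose that $A$ has growth at most $d$. Every class in $K^*(A)$ is represented by a weighted module such that $\pi(A)$ lies in the norm closure of the regular operators. Its degree is $d$ in the even case and $d+1$ in the odd case. The representation is faithful, and in the even case it is faithful on both $\cH^+$ and $\cH^-$.
\end{lemma}

\begin{proof}
Take any representative and add a degenerate module built from $\rho$. By Voiculescu's theorem \cite{Vo76}, the representation on $\cH$, or on each of $\cH^\pm$, is then unitarily equivalent to $\rho$ modulo compact operators. So these spaces carry operators $N$ as in Definition \ref{growth}.

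In the even case we may assume that the corner $U:\cH^+\to\cH^-$ of $F$ is an isometry or a coisometry. By symmetry, suppose it is an isometry. Use the weight $N$ on $\cH^+$ and $UNU^*+1-UU^*$ on $\cH^-$. The operator $Y\oplus UYU^*$ is regular whenever $[N,Y]$ is bounded. Moreover, every even compact operator is a limit of regular ones. This proves the claim.

In the odd case assume $F=2P-1$ with $P$ a projection. On $\cH\otimes\ell^2(\Z)$, consider the representation $\pi\otimes1$ and the symmetry equal to $F$ in position $l=0$ and to $\sign l$ elsewhere. This adds a degenerate module. Conjugate by the unitary $P\otimes S+(1-P)\otimes1$, where $S$ is the bilateral shift. The symmetry becomes $\sign(l-\frac12)$, and $a$ now acts as
$$\pi(a)\otimes1+k_0\otimes1+k_1\otimes S+k_2\otimes S^*$$
with $k_0,k_1,k_2$ compact. Take the weight $N+|l|$. Then $Y\otimes1$ is regular if $[N,Y]$ is bounded, and $k\otimes S^{\pm1}$ is regular if $k$ is supported in a bounded spectral subspace of $N$.
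\end{proof}

\section{Interpolation in irreducible representations}
\label{secint}

Call a representation \emph{admissible} if it has the same kernel as an irreducible representation whose image contains no non-zero compact operator. We use two known results. By work of Glimm and Dixmier \cite[Chapter 9]{Di}, the kernel of an admissible representation is shared by uncountably many inequivalent irreducible representations, and no representation with this kernel has a non-zero compact operator in its image. By the asymptotic form of Voiculescu's theorem \cite{DE}, for admissible $\pi$ and $\mu$ with the same kernel there is a norm-continuous path of unitaries $v_t$ such that $v_t\pi(a)v_t^*-\mu(a)$ is compact and tends to $0$ for all $a$.

In this section, $\mu=\bigoplus_s\mu_s$ is a countable sum of admissible representations on spaces $\cH_s$, which are homogeneous in the graded case. \emph{Block diagonal} refers to this decomposition, and $\fK$ denotes the block diagonal compact operators. The next lemma is a Hahn--Banach argument of the kind used for peak interpolation. Kadison transitivity is put to a related use in \cite{BK}.

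\begin{lemma}
\label{interp}
Let $T$ be a bounded linear map on $A$ with $T(a)-\mu(a)\in\fK$ for all $a$. There is a representation $\pi$, joined to $\mu$ by a point-norm continuous path of representations that agree with $\mu$ modulo $\fK$, such that $\pi-T:A\to\fK$ is surjective. In particular, the preimage under $\pi-T$ of a dense subspace of $\fK$ is dense in $A$.
\end{lemma}

\begin{proof}
The dual $\fK^*$ consists of the block diagonal trace class operators and is separable. Hence all functionals $\varphi\circ T$, for $\varphi\in\fK^*$, are normal in a single representation $\omega$ on a separable space. Up to equivalence, $\omega$ contains only countably many irreducible representations. We can therefore choose pairwise inequivalent irreducible representations $\pi_s$, none contained in $\omega$, with $\ker\pi_s=\ker\mu_s$.

Let $(a_k)$ be dense in $A$. Conjugate $\pi_s$ by a tail of the path $v_t$ along which the errors on $a_1,\ldots,a_s$ are at most $1/s$. Summing over $s$ gives a representation $\pi=\bigoplus_s\pi_s$ on $\bigoplus_s\cH_s$, together with the required path to $\mu$.

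We have $\pi(A)''=\prod_s\mathbb B(\cH_s)$, so $\|\varphi\circ\pi\|=\|\varphi\|$ by Kaplansky's density theorem. Since $\pi$ and $\omega$ are disjoint,
$$\|\varphi\circ(\pi-T)\|=\|\varphi\circ\pi\|+\|\varphi\circ T\|\geq\|\varphi\|.$$
The adjoint of $\pi-T$ is thus bounded below, so $\pi-T$ is surjective and open.
\end{proof}

\begin{prop}
\label{criterion}
Let $A$ be nuclear and let $(\mu,\cH,F,N)$ be a weighted module of degree $p$, with $\mu$ as above and $N$ block diagonal. Suppose that $\mu(A)$ lies in the norm closure of the block diagonal regular operators. Then the class of $(\mu,\cH,F)$ is represented by a $q$-summable unbounded cycle for any $q>p$.
\end{prop}

\begin{proof}
By nuclearity there are bounded finite rank maps $T_n$ from $A$ into the block diagonal regular operators such that $T_n(a)\to\mu(a)$ for all $a$. They are uniformly bounded. Put $T_0=0$, and let $n(j)\to\infty$ so slowly that
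$$\|[N,T_{n(j)}(a)]\|+\|[F,T_{n(j)}(a)]N\|\leq j\|a\|.$$
Define
$$T(a)=\sum_jY_j,\qquad Y_j=\theta_j(N)T_{n(j)}(a)\theta_j(N).$$
The terms have bounded overlap, so $T$ is bounded and $T(a)-\sum_j\theta_j(N)\mu(a)\theta_j(N)$ is compact. By \eqref{comm}, $Y-\sum_j\theta_j(N)Y\theta_j(N)$ is compact for regular $Y$, and hence for $Y=\mu(a)$. So $T(a)-\mu(a)\in\fK$.

Fix $r<1$ with $p/r<q$. By \eqref{comm},
$$\|[N^r,Y_j]\|=O(j2^{(r-1)j}),\qquad\|[F,Y_j]\|=O(j2^{-j}),\qquad\|[F,Y_j]N\|=O(j).$$
For the last estimate, write $[F,\theta_j(N)]N=[F,\theta_j(N)N]-\theta_j(N)[F,N]$. Complex interpolation gives $\|[F,Y_j]N^r\|=O(j2^{(r-1)j})$. Summing, we find that $T(a)$ is regular for the weight $N^r$. The same dyadic decomposition shows that $[N^r,F]$ is bounded.

Take $\pi$ from Lemma \ref{interp}. Then $(\pi,\cH,F)$ is homotopic to $(\mu,\cH,F)$. For a dense set of $a$, the operator $\pi(a)-T(a)$ is supported in a bounded spectral subspace of $N$, so that $\pi(a)$ is regular for $N^r$. Lemma \ref{lift} finishes the proof.
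\end{proof}

\section{Partitions of unity and F\o lner sets}
\label{secdyn}

Let $\Gamma$ have polynomial growth of degree $d$ and act on a compact metric space $X$. Write $A=C(X)\rtimes\Gamma$ and $A_0=C(X)\rtimes_{\rm alg}\Gamma$. The first lemma is a weak form of the long thin covers of \cite{BLR,HW}. The proof follows the method of \cite{KR}.

\begin{lemma}
\label{cover}
Suppose that $\dim X<\infty$, and put $\ell=4^d(\dim X+1)$. For all $\delta,\varepsilon>0$ there is a finite partition of unity $(h_i)$ on $X$, colored with $\ell$ colors, such that
\begin{enumerate}
\item $h_ih_{i'}=0$ for distinct indices of the same color;
\item $|h_i(gx)-h_i(x)|\leq\varepsilon|g|$ for all $g$ and $x$;
\item each $h_i$ vanishes outside the $\delta$-neighborhood of a single orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
By polynomial growth there is $R\geq2/\varepsilon$ with $|B(4R)|<(4^d+1)|B(R)|$. Choose a finite open cover $\mathcal U$ such that $B(3R)U$ lies in the $\delta$-neighborhood of an orbit for each $U\in\mathcal U$.

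The space $X$ is a union of $\dim X+1$ invariant subsets of dimension at most $0$. Indeed, an invariant set of dimension $n$ has a countable basis with boundaries of dimension less than $n$. The union of all translates of these boundaries has dimension less than $n$ by the countable sum theorem, and its complement has dimension at most $0$.

Let $Y$ be one of these subsets. Partition it into relatively clopen sets $U_1,\ldots,U_M$ refining $\mathcal U$, and put $V_i=U_i\setminus\bigcup_{j<i}B(2R)V_j$. The sets $B(2R)V_i$ cover $Y$, and
$$V_i\cap gV_j=\emptyset\qquad\text{for }i\neq j,\ |g|\leq2R.$$
Disjoint relatively clopen subsets of $Y$ have disjoint neighborhoods in $X$. So we can enlarge the $V_i$ to open subsets of $X$ that refine $\mathcal U$ and keep this property. If $g_ix\in V_i$ with $|g_i|\leq3R$ for several $i$, the sets $B(R)g_i\subseteq B(4R)$ are disjoint. Thus each point lies in at most $4^d$ of the sets $B(3R)V_i$.

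Now let $V$ range over the sets obtained from all $Y$. Choose continuous $\varphi_V:X\to[0,1]$, supported in $B(2R)V$, with $\max_V\varphi_V=1$. Put $t_V(x)=\max_g(1-|g|/R)_+\varphi_V(gx)$. Then $|t_V(gx)-t_V(x)|\leq|g|/R$, and at most $\ell$ of the $t_V$ are non-zero at any point. For a non-empty collection $i$ of at most $\ell$ sets $V$, let
$$h_i=\Big(\min_{V\in i}t_V-\max_{V\notin i}t_V\Big)_+,$$
and color it by the cardinality of $i$. The sum of the $h_i$ telescopes to $\max_Vt_V=1$, and (1)--(3) follow.
\end{proof}

Fix a F\o lner sequence $(Q_n)$, and numbers $\delta_n\searrow0$ such that $\operatorname{dist}(x,y)\leq2\delta_n$ implies $\operatorname{dist}(gx,gy)\leq1/n$ for $g\in Q_n$. We start with $Q_0=\{e\}$ and $\delta_0>\operatorname{diam}X$. The next lemma is the usual proof of nuclearity.

\begin{lemma}
\label{folner}
Let $\pi$ be a representation of $A$, and let $\phi_j\in C(X)$ be finitely many positive functions with $\sum_j\pi(\phi_j)^2=1$. Suppose that $\supp\phi_j$ lies within distance $2\delta_n$ of $y_j$. Then
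$$W=|Q_n|^{-1/2}\sum_j\sum_{g\in Q_n}e_{j,g}\otimes\pi(\phi_ju_g^*)$$
is an isometry, and $\|(\bigoplus_j\pi_{y_j}(a)\otimes1)W-W\pi(a)\|\leq\varepsilon_n(a)$. Here $\varepsilon_n(a)$ depends only on $n$ and $a$, and tends to $0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Clearly $W^*W=1$. For $a=f\in C(X)$, the error is at most the oscillation of $f$ at scale $1/n$. For $a=u_g$, it is at most $(|gQ_n\triangle Q_n|/|Q_n|)^{1/2}$. These elements generate $A$.
\end{proof}

Call $x\in X$ \emph{generic} if it has trivial stabilizer and is not isolated in its orbit. Then $\pi_x$ is irreducible and admissible. Indeed, suppose $\pi_x(a)$ is compact. The diagonal of $\pi_x(a^*a)$ tends to zero at infinity and is the restriction to $\Gamma x$ of a continuous function, so it vanishes.

Assume now that the action is topologically free and non-wandering. For each $\varepsilon>0$, the points moved by less than $\varepsilon$ by some $g\neq e$ form a dense open set. By Baire's theorem, generic points are dense. Call an invariant set \emph{$n$-small} if it lies in the open $\delta_n$-neighborhood of a generic orbit. For $y\in X$, the set
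$$\Omega_n(y)=\{x:\overline{\Gamma y}\text{ lies in the open $\delta_n$-neighborhood of }\Gamma x\}$$
is invariant, contains $y$, and is open by compactness of $\overline{\Gamma y}$. Consequently,
\begin{equation}
\label{small}
\bigcap_j\Omega_n(y_j)\neq\emptyset\quad\Longrightarrow\quad\bigcup_j\overline{\Gamma y_j}\ \text{ is $n$-small}
\end{equation}
for any finite family $(y_j)$. In particular, an orbit closure is $n$-small for all $n$.

\section{Proof of the main results}
\label{secproof}

\subsection{Proof of Theorem \ref{prim} and Corollary \ref{simple}}

Every faithful representation of $A$ is admissible. For (1), take a representative that is faithful on $\cH$, or on both $\cH^\pm$, and normalize $F$ as in the proof of Lemma \ref{weak}. Put
$$T(a)=P\mu(a)P+(1-P)\mu(a)(1-P)\qquad\text{or}\qquad T(a)=\mu^+(a)\oplus U\mu^+(a)U^*,$$
according to parity. Then $T(a)$ commutes with $F$. By Lemma \ref{interp} there is a homotopic module for which $\pi(a)-T(a)$ has finite rank for a dense set of $a$. This proves (1). Part (2) follows from Lemma \ref{weak} and Proposition \ref{criterion}, with the single block $\cH$ or the two blocks $\cH^\pm$. For the last assertion, Baire's theorem gives a point $x$ with trivial stabilizer and dense orbit. It is generic, $\pi_x$ is faithful, and Example \ref{exgrowth} applies.

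An algebra as in Corollary \ref{simple} with a trace is quasidiagonal \cite{TWW}, so it has growth $0$. The crossed products in question are simple and nuclear, have a trace, and satisfy the UCT by \cite{Tu}. Finally, suppose $D$ is odd and $1$-summable. Its spectrum has arbitrarily long gaps. By \eqref{comm}, the spectral projection above a long gap almost commutes with a given unitary that has bounded commutator with $D$. So the index pairing vanishes. \qed

\subsection{Proof of Theorem \ref{main}}

Fix $\xi\in K^*(A)$. To apply Proposition \ref{criterion} we need admissible blocks, whereas a general cycle mixes representations with unrelated kernels. The partitions of Lemma \ref{cover} separate these representations, but they are only approximately central. We replace them by functions on an auxiliary torus, which commute with $A$ exactly.

\medskip\noindent\emph{Step 1: the auxiliary torus.}
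Represent $\xi$ on a space $\cH_0$ by Lemma \ref{weak}, with representation $\pi$, and let $D_0$ be given by Lemma \ref{lift}. Put $K=2\ell$ and $\T=(\R/3\Z)^K$, with coordinate $\lambda$. Let $D_\T$ be the flat Dirac operator of a non-trivial spin structure, so that $D_\T$ is invertible. Let $\gamma$ be the grading of its spinor bundle $\mathbb S$. Choose a smooth Bott projection $\beta:\T\to M_q(\C)$, equal to a constant $\beta_\infty$ outside the ball of radius $\eta=1/(8K)$ about $0$, such that $[\beta]-[\beta_\infty]$ pairs to $1$ with $D_\T$. On
$$\cH=\cH_0\otimes\C^q\otimes L^2(\T,\mathbb S)$$
let $D=D_0\otimes1\otimes\gamma+1\otimes1\otimes D_\T$, rescaled so that $|D|\geq4$. Put $F=\sign D$ and $\Lambda=|D|^{1/2}$. Let $F_0$ be Clifford multiplication by a constant unit vector. It is a symmetry, odd in the graded case, that commutes with $\Lambda$, $A$ and $C(\T)$.

We shall meet two more representations of $A$, on spaces where $F$ and $F_0$ act and commute with $A$. On the sum of all three spaces, let $\mathfrak C$ be the algebra of even elements of the Calkin algebra that commute with $A$, $F$ and $F_0$. A projection $e\in\mathfrak C$ defines the class $[e]\in K^*(A)$ of the operator $F_0+e(F-F_0)$. By Paschke duality \cite{HR}, this is additive and depends only on the class of $e$ in $K_0(\mathfrak C)$. Since $D$ represents the exterior product of $\xi$ with the Dirac class, on $\cH$ we have
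\begin{equation}
\label{bott}
[\beta]-[\beta_\infty]=\xi.
\end{equation}

\medskip\noindent\emph{Step 2: a path of projections.}
For each $n\geq1$ choose finitely many points $y_j$ and positive functions $\phi_j$, for $j\in J_n$, such that $\sum_j\phi_j^2=1$ and $\supp\phi_j$ lies in $\Omega_j:=\Omega_n(y_j)$ and within $\delta_n$ of $y_j$. The compact set $Q_n\supp\phi_j$ also lies in $\Omega_j$. Next choose $(h_i)_{i\in I_n}$ by Lemma \ref{cover}, with $\varepsilon=1/n$. We take $\delta$ smaller than the distances from these compact sets to the complements of the $\Omega_j$, for all $j\in J_1\cup\cdots\cup J_{n+1}$. Use the colors $1,\ldots,\ell$ for odd $n$, and $\ell+1,\ldots,K$ for even $n$. We call $n$ the \emph{stage} of $i$ or $j$.

Choose continuous functions $\omega_n\geq0$ on $[1,\infty)$, supported in $(n-1,n+1)$, with $\sum_n\omega_n^2=1$. Put $h_i(t)=\omega_n(t)^2h_i$ for $i\in I_n$. Let $h^c(t)$ be the sum of the $h_i(t)$ of color $c$. Then $h(t)=(h^1(t),\ldots,h^K(t))$ maps $X$ to the standard simplex in $\T$.

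A \emph{label} $\sigma$ assigns to each color $c$ either an index of color $c$ or the symbol $*$. With $f(r)=\min(1,2Kr)$, set
$$\zeta_\sigma(t)=\prod_{\sigma(c)\neq*}f(h_{\sigma(c)}(t))\prod_{\sigma(c)=*}\big(1-f(h^c(t))^2\big)^{1/2}.$$
By Lemma \ref{cover}, $(\zeta_\sigma(t))_\sigma$ is a unit vector at each point of $X$. Its variation along each element of $\Gamma$ tends uniformly to $0$ as $t\to\infty$. Let $\mathcal J$ be the set of pairs $(\sigma,j)$, with $j$ of any stage $n$, such that $\omega_n(t)\phi_ju_g^*\zeta_\sigma(t)\neq0$ for some $t$ and some $g\in Q_n$. On $\cK=\ell^2(\mathcal J\times\Gamma)$ put $\rho=\bigoplus_{(\sigma,j)}\pi_{y_j}$, and define
$$W(t)=\sum_n\omega_n(t)|Q_n|^{-1/2}\sum_{\sigma,\ j\in J_n,\ g\in Q_n}e_{\sigma,j,g}\otimes\pi\big(\phi_ju_g^*\zeta_\sigma(t)\big):\cH_0\to\cK\otimes\cH_0.$$
This is a continuous path of isometries. It involves finitely many basis vectors of $\cK$ on each bounded interval. By Lemma \ref{folner}, it asymptotically intertwines $\pi$ with $\rho$, where from now on $\rho$ also stands for $\rho\otimes1$. Hence
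$$P_t(\lambda)=\beta_\infty+W(t)\big(\beta(\lambda-h(t))-\beta_\infty\big)W(t)^*$$
is a projection on $\cK\otimes\cH_0\otimes\C^q$, and $\|[P_t,\rho(a)]\|\to0$ uniformly in $\lambda$.

For $b\subseteq\mathcal J$, write $1_b$ for the projection onto $\ell^2(b\times\Gamma)$, and $Z(b)$ for the union of the sets $\overline{\Gamma y_j}$ with $(\sigma,j)\in b$. For $i$ of color $c$, let $b_i=\{(\sigma,j)\in\mathcal J:\sigma(c)=i\}$. We claim:
\begin{enumerate}
\item[(B1)] If $i$ has stage $n$, then $b_i$ is finite and $Z(b_i)$ is $(n-1)$-small.
\item[(B2)] There are smooth real functions $\chi_c$ on $\T$, with $\sum_c\chi_c^2=1$, such that for $\lambda\in\supp\chi_c$ we have $P_t(\lambda)-\beta_\infty=\sum_i1_{b_i}(P_t(\lambda)-\beta_\infty)1_{b_i}$. The sum is over the $i$ of color $c$ whose stage is within $2$ of $t$.
\end{enumerate}
If $(\sigma,j)\in b_i$, then $j$ and the entries of $\sigma$ have stage within $1$ of $n$, so $b_i$ is finite. Moreover, $h_i$ is non-zero somewhere on $Q_{n'}\supp\phi_j$, where $n'$ is the stage of $j$. By the choice of $\delta$, the orbit attached to $h_i$ in Lemma \ref{cover}(3) meets $\Omega_j$, and so lies in $\Omega_j\subseteq\Omega_{n-1}(y_j)$. Now (B1) follows from \eqref{small}.

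Each point of the simplex has a coordinate at least $1/K$. Since $4\eta=1/(2K)$, we can choose the $\chi_c$ so that $v^c\geq1/(2K)$ whenever $v$ is in the simplex and within $\eta$ of $\supp\chi_c$. For $\lambda\in\supp\chi_c$, it follows that $\zeta_\sigma(t)(\beta(\lambda-h(t))-\beta_\infty)\zeta_{\sigma'}(t)$ vanishes unless $\sigma(c)=\sigma'(c)\neq*$. This proves (B2).

\medskip\noindent\emph{Step 3: from the path to a cycle.}
A \emph{symbol} is an operator on $\cK\otimes\cH$ given by a smooth function $Y$ from $\T$ to the even operators on $\cK\otimes\cH_0\otimes\C^q$, such that $[D,Y]$ is bounded. We use the same word for such operators on $\cH$, or from $\cH$ to $\cK\otimes\cH$. Symbols commute with $F_0$. For $\omega\in C_c^\infty(\R)$, \eqref{comm} gives
\begin{equation}
\label{window}
\|[\omega(\Lambda-m),Y]\|+\|[F\omega(\Lambda-m),Y]\|=O(\|[D,Y]\|/m).
\end{equation}

The algebra $\pi(A)$ lies in the closure of the even operators that have bounded commutator with $D_0$. We can therefore approximate $P_t$ by a symbol, by averaging $e^{i\tau D_0}P_te^{-i\tau D_0}$ against an even smooth density concentrated near $\tau=0$. Do this for a fine discrete set of times, interpolate linearly, and take the spectral projection of $[\frac12,\infty)$. We obtain a locally Lipschitz path of projection symbols $\Pi(t)$ with $\|\Pi(t)-P_t\|\to0$ and $\|[D,\Pi(t)]\|$ locally bounded. All three operations preserve (B2), and the finite support in $\cK$ of the difference from $\beta_\infty$.

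Choose an injection $\nu:\mathcal J\to\{1,2,\ldots\}$ and put $N_\cK=|g|+\nu(\sigma,j)$. Since $\sum m^{-1/2}=\infty$, we can let $t_m\to\infty$ so slowly that, with $\Pi_m=\Pi(t_m)$:
\begin{enumerate}
\item[(i)] $\|\Pi_{m+1}-\Pi_m\|=O(m^{-1/2})$ and $\|[D,\Pi_m]\|=O(\log m)$;
\item[(ii)] $\Pi_m-\beta_\infty$ is supported where $N_\cK=O(\log m)$;
\item[(iii)] uniformly for $r\in[0,1]$, the operators $W(t_m)$ and $\beta(\lambda-rh(t_m))$ change by $o(1)$ from $m$ to $m+1$, and are within $o(1)$ of symbols $Y$ with $\|[D,Y]\|=O(\log m)$.
\end{enumerate}
Choose a real $\psi\in C_c^\infty(-1,1)$ with $\sum_{m\in\Z}\psi(t-m)^2=1$. For $m\geq2$, put $\psi_m=\psi(\Lambda-m)$, and write $\Op(Y_m)=\sum_m\psi_mY_m\psi_m$. For $a\in A_0$ define
$$\Theta_m(a)=\Pi_m\rho(a)\Pi_m+(1-\Pi_m)\rho(a)(1-\Pi_m),\qquad\Theta(a)=\Op(\Theta_m(a)),\qquad\Pi=\Op(\Pi_m).$$
The differences $\Theta_m(a)-\rho(a)$ tend to $0$ and satisfy the estimates in (i) and (ii). In particular, $\Theta(a)-\rho(a)$ is compact.

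Put $N=N_\cK+\Lambda$. Call a bounded operator \emph{narrow} if its matrix entries between eigenvectors of $N^{1/2}$ vanish once the eigenvalues differ by more than some constant. Narrow operators form a $*$-algebra, and have bounded commutator with $N^{1/2}$ by Bernstein's inequality. For narrow $Y$ and $Y'$, write $Y\equiv Y'$ if $(Y-Y')N^{1/2}$ is bounded. This relation respects products and adjoints. The operators $F$, $F_0$, $\Pi$ and $\Theta(a)$ are narrow, and
\begin{equation}
\label{model}
\Pi^2\equiv\Pi,\qquad[F,\Pi]\equiv0,\qquad[\Theta(a),\Pi]\equiv0.
\end{equation}
Indeed, by (i), (ii) and \eqref{window}, each error is a sum over $m$ of terms of norm $O(m^{-1/2})$, supported where $|\Lambda-m|\leq3$ and $N_\cK=O(\log m)$.

By (iii) and \eqref{window}, $\Op$ is multiplicative modulo compact operators on the sequences in (iii). So, in the Calkin algebra, $w=\Op(W(t_m))$ is an isometry from $\cH$ to $\cK\otimes\cH$ that intertwines $A$, $F$ and $F_0$. Likewise, $e_r=\Op(\beta(\lambda-rh(t_m)))$ is a continuous path of projections in $\mathfrak C$ with $e_0=\beta$. Finally, $\Pi=\beta_\infty+w(e_1-\beta_\infty)w^*$ there. On $\cK\otimes\cH$, the projection $\beta_\infty$ defines a degenerate module. Therefore \eqref{bott} gives
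\begin{equation}
\label{class}
[\Pi]=\xi.
\end{equation}

\medskip\noindent\emph{Step 4: admissible blocks.}
We cut $\cK\otimes\cH$ into pieces indexed by $s=(m,l,c,b)$, with $m\geq2$ and $l\geq0$.
\begin{itemize}
\item If $l=0$, then $c$ is a color. The set $b$ runs over the partition of $\mathcal J$ formed by the $b_i$ in (B2), for $t=t_m$, and the remaining singletons.
\item If $l\geq1$, then $b$ runs over all singletons. We omit $c$ and put $\chi_c=1$.
\end{itemize}
Choose $\tilde\psi\in C_c^\infty(-2,2)$, with values in $[0,1]$ and equal to $1$ on $[-1,1]$. Set
$$\chi_s=\tilde\psi(\Lambda-m)\,\chi_c\,\theta_l(N_\cK/m)\,1_b\,\psi_m,\qquad E_s=2^lm.$$
Discard the $s$ with $\chi_s=0$. Then only finitely many $s$ have $E_s$ below a given bound.

For each $n$, fix positive functions on $X$ whose squares sum to $1$ and whose supports have diameter at most $\delta_n$. By (B1) and \eqref{small}, we can choose $n(s)\to\infty$ such that $Z(b)$ is $n(s)$-small. We let $n(s)$ grow so slowly that the number of these functions and the radius of $Q_{n(s)}$ are both $O(\log E_s)$. Keep the functions whose supports meet $Z(b)$, and choose for them base points on one generic orbit. Lemma \ref{folner}, applied to $\rho$ on $1_b\cK$, gives an isometry
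$$V_s:1_b\cK\to\mathcal M_s\otimes1_b\cK.$$
Here $\mathcal M_s$ is a sum of $O(\log E_s)$ copies of $\ell^2(\Gamma)$. It carries a representation $\mu_s$ that is a multiple of $\pi_x$ for a generic $x$, and is therefore admissible. The isometries $V_s$ asymptotically intertwine $\rho$ with $\mu_s\otimes1$ as $s\to\infty$.

Let $\cK_s\subseteq1_b\cK$ be the spectral subspace where $E_s/4\leq N_\cK\leq4E_s$, with the lower bound omitted if $l=0$. Let $\cH[m]$ be the spectral subspace where $|\Lambda-m|\leq2$. Both are finite-dimensional. Let $p_s$ be the projection onto $\cH_s=\mathcal M_s\otimes\cK_s\otimes\cH[m]$. On $\cH'=\bigoplus_s\cH_s$, put
$$\mu=\bigoplus_s\mu_s\otimes1\otimes1,\qquad N=|g|+N_\cK+\Lambda,$$
where $|g|$ is the word length on $\mathcal M_s$. We extend the notions ``narrow'' and $\equiv$ to this space.

Let $\Theta_s(a)=1_b\Theta_m(a)1_b$ if $l=0$, and $\Theta_s(a)=1_b\rho(a)$ if $l\geq1$. Define $\cV=(p_sV_s\chi_s)_s:\cK\otimes\cH\to\cH'$, and $T(a)=\bigoplus_sT_s(a)$ with
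$$T_s(a)=p_s\Big(V_s\Theta_s(a)V_s^*+(1-V_sV_s^*)\mu_s(a)(1-V_sV_s^*)\Big)p_s.$$
These operators commute with $F_0$, and $T(a^*)=T(a)^*$. They are narrow, because their $s$-components change $N$ by $O(\log E_s)$, while $N\geq E_s/4$ on $\cH_s$. The difference $T_s(a)-\mu_s(a)$ has finite rank and tends to $0$ in norm. So $T(a)-\mu(a)$ is block diagonal and compact. We claim that
\begin{equation}
\label{final}
\cV^*\cV\equiv1,\qquad F\cV\equiv\cV F,\qquad[F,T(a)]\equiv0,\qquad T(a)\cV\equiv\cV\Theta(a).
\end{equation}

For fixed $(m,l,c)$, the estimates below hold for the direct sum over $b$. The errors for different $(m,l,c)$ have boundedly overlapping supports, on which $N=O(E_s)$. It thus suffices to bound each error by $O(E_s^{-1/2})$. We may ignore finitely many $s$, and so assume that $V_s\chi_s$ has range in $\cH_s$.

Deleting the factor $\tilde\psi(\Lambda-m)$ makes $\sum_s\chi_s^*\chi_s$ equal to $1$. It changes $\chi_s$ by $O(1/m)$ if $l=0$, and not at all if $l\geq1$. This gives the first relation. The operator $F$ commutes with $p_s$, $V_s$ and all factors of $\chi_s$ except $\chi_c$, so \eqref{window} gives the second. The commutator $[F,T_s(a)]=p_sV_s[F,\Theta_s(a)]V_s^*p_s$ vanishes if $l\geq1$. If $l=0$ it has norm $O(\log m/m)$, by (i) and \eqref{window}. This gives the third.

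For the last relation, note that $T_s(a)V_s\chi_s=p_sV_s\Theta_s(a)\chi_s$. So we must compare $\Theta_s(a)\chi_s$ with $\chi_s\Theta(a)$. If $l\geq1$, then (ii) gives $\chi_s\Theta(a)=\chi_s\rho(a)$ for all but finitely many $s$, and $\|[\rho(a),\theta_l(N_\cK/m)]\|=O(1/E_s)$ by \eqref{comm}. If $l=0$, then (B2) gives the exact identity
$$1_b\Theta_m(a)1_b\chi_c=\chi_c1_b\Theta_m(a).$$
The commutators of $\Theta_s(a)$ with $\tilde\psi(\Lambda-m)$, and of $\Theta_m(a)$ with $\theta_0(N_\cK/m)$, are $O(\log m/m)$. Finally, $\Theta_m(a)\psi_m-\psi_m\Theta(a)$ has norm $O(m^{-1/2})$ by (i). This proves \eqref{final}.

\medskip\noindent\emph{Step 5: conclusion.}
Put $G=\cV\Pi\cV^*$, and let $F'$ be the self-adjoint part of $F_0+G(F-F_0)$. By \eqref{model} and \eqref{final}, $G^2\equiv G$, and $G$ commutes with $F$, $F_0$ and $T(a)$ up to $\equiv$. Hence
$$F'^2\equiv1,\qquad[F',T(a)]\equiv0.$$
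So $(\mu,\cH',F',N^{1/2})$ is a weighted module, and $T(a)$ is block diagonal and regular for $a\in A_0$. Since $T(a)-\mu(a)\in\fK$, the algebra $\mu(A)$ lies in the closure of the block diagonal regular operators. In the graded case we take the homogeneous parts of the $\cH_s$ as blocks. The isometry $\cV\in\mathfrak C$ makes $G$ equivalent to $\Pi$, so the module represents $\xi$ by \eqref{class}.

It remains to count eigenvalues. Up to factors $R^\varepsilon$, the counting functions of $|g|$ on $\mathcal M_s$ (for $E_s=O(R)$), of $N_\cK$, and of $\Lambda$ are bounded by $R^d$, $R^{d+1}$ and $R^{2(d+1+K)}$. Each joint eigenvector of $N_\cK$ and $\Lambda$ occurs in boundedly many of the spaces $\cK_s\otimes\cH[m]$. So $N^{1/2}$ has degree $8d+6+4K$, where $K=2\cdot4^d(\dim X+1)$. Proposition \ref{criterion} completes the proof. \qed

\subsection{Proof of Theorem \ref{tame}}

We follow the strategy of \cite{DGL}. The additional ingredients are a dual Dirac element that is equivariant for finite extensions, and a potential large enough to dominate the derivatives of the action.

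By \cite{Gr,De}, $\Gamma$ maps with finite kernel onto a cocompact discrete subgroup of a group $G=\mathsf N\rtimes\mathsf K$, where $\mathsf N$ is a simply connected nilpotent Lie group and $\mathsf K$ is compact. Identify $\mathsf N$ with its Lie algebra $\fn$, of nilpotency class $c$. Choose a $\mathsf K$-invariant inner product, and write $z=z_1+\cdots+z_c$ for the orthogonal splitting of the lower central series. Put
$$\langle z\rangle=\Big(1+\sum_i|z_i|^{2c!/i}\Big)^{1/(2c!)},\qquad\Psi(z)=\sum_i\langle z\rangle^{1-i}z_i.$$
Then $1+|\Psi(z)|$ is comparable to $\langle z\rangle$, which is comparable to $1+\operatorname{dist}(e,z)$ by the ball-box estimate. The map $\Psi$ is $\mathsf K$-equivariantly properly homotopic to the identity. Its derivatives with respect to $z_i$ are $O(\langle z\rangle^{1-i})$. By the Baker--Campbell--Hausdorff formula, the coefficient of $\partial/\partial z_i$ in a left or right invariant vector field is $O(\langle z\rangle^{i-1})$. So $\Psi$ has bounded derivatives along both kinds of vector fields.

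Let $S$ be the one-point compactification of $\fn$. Push the equivariant Bott class of $\fn\otimes\C=\fn\times\fn$ forward to $\fn\times S$. The resulting class has a left inverse in $KK^{\mathsf K}$, since $\infty\in S$ is a fixed point. As in \cite[Section 2]{AS}, represent it by a smooth equivariant odd self-adjoint endomorphism $\sigma(v,s)$ of a graded bundle pulled back from $S$. We can take $\sigma$ invertible and homogeneous of degree $k+1$ in $v$ for $|v|\geq1$. Put $V(z,s)=\sigma(\Psi(z),s)$. Locally uniformly in $g\in G$,
\begin{equation}
\label{potential}
gVg^{-1}-V=O(\langle z\rangle^k),\qquad\nabla V=O(\langle z\rangle^{k+1}),\qquad1+V^2\gtrsim\langle z\rangle^{2k+2}.
\end{equation}
Thus $V$ defines a class $\beta\in KK^G(\C,C_0(\mathsf N\times S))$. Since $G$ is amenable and almost connected, restriction from $KK^G$ to $KK^{\mathsf K}$ is bijective \cite[Section 5]{Ka}. So there is $\alpha$ with $\beta\otimes\alpha=1$ in $KK^G(\C,\C)$.

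A class $\xi\in KK_*^\Gamma(C(X),\C)$ is therefore the product of $\beta$ with a class in $KK_*^\Gamma(C_0(\mathsf N\times S\times X),\C)$. The manifold $\mathsf N\times S\times X$ is proper and cocompact, so it is a $\Gamma$-finite $\Gamma$-CW-complex. By \cite{BHS}, the latter class is the pushforward of an invariant twisted Dirac operator $D_M$ on a proper cocompact spin$^c$-manifold $M$, along an equivariant map that we may take to be smooth. Pull $V$ back to $M$, twist $D_M$ by the bundle of $V$, and form the graded sum $D=D_M+V$. It is essentially self-adjoint \cite{Ch}. The Lichnerowicz formula and \eqref{potential} give constants $\varepsilon,C>0$ with
$$D^2\geq\nabla^*\nabla+\varepsilon\langle z\rangle^{2k+2}-C,\qquad DV+VD\geq-C.$$
The manifold $M$ has bounded geometry and polynomial volume growth. The Golden--Thompson inequality therefore bounds $\operatorname{Tr}e^{-tD^2}$ by a power of $1/t$ for small $t$, so $D$ is finitely summable.

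Let $f\in\Lip(X)$, and let $M_0\subseteq M$ be compact with $\Gamma M_0=M$. By equivariance, the gradient of the pullback of $f$ is $O((1+|g|)^k)$ on $gM_0$. So it is $O(\langle z\rangle^k)$ on $M$. With \eqref{potential}, this shows that $[D,fu_g]=O(\langle z\rangle^k)$. By operator monotonicity, $\langle z\rangle^k(1+D^2)^{-k/(2k+2)}$ is bounded. Hence $D$ defines a spectral triple of order $k+1$ on $\Lip(X)\rtimes_{\rm alg}\Gamma$.

It represents $\xi$ by Kucerovsky's criterion, in the form \cite[Theorem A.7]{GM}. The connection condition holds on smooth compactly supported sections. The two displayed inequalities give the domain and positivity conditions. \qed

\section{Examples}
\label{secex}

We now prove Theorem \ref{counter}. The bounded transform of a finitely summable unbounded cycle is finitely summable on the same subalgebra; see \cite{SWW} and \cite[Theorem 3.11]{DGL}. So it suffices to consider an even $p$-summable Fredholm module, with $p\geq1$. After adding a finite-dimensional space on which $A$ acts as zero, we may assume $F=F^*=F^{-1}$. Put $L(a)=\|[F,a]\|_{\mathcal L^p}$. The $*$-algebra $\mathcal A=\{a:L(a)<\infty\}$ is closed under holomorphic functional calculus. For a projection $e$ in a matrix algebra over $\mathcal A$, the commutator $[F,e]$ is isometric on the kernel of $eFe$ in the range of $e$. Hence the class $\xi$ of the module satisfies
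\begin{equation}
\label{index}
|\langle\xi,e\rangle|\leq L(e)^p.
\end{equation}
We write $u$ for the unitary implementing the action of $\Z$.

\subsection{A hyperbolic automorphism of the torus}

The automorphism in Theorem \ref{counter}(1) acts trivially on $K^0(C(\T^2))$. By the Pimsner--Voiculescu sequence, there is $\xi\in K^0(C(\T^2)\rtimes\Z)$ whose pairing with a line bundle on $\T^2$ is its degree. Suppose that $\mathcal A$ contains $u$ and a dense subalgebra of $C(\T^2)$. Then it contains a unitary $v\in C(\T^2)$ homotopic to the first coordinate. The unitaries $v_n=u^nvu^{-n}$ satisfy $L(v_n)=O(n)$. The degree of the map $(v,v_n):\T^2\to\T^2$ is, up to sign, the Fibonacci number of index $2n$.

Let $e$ be a smooth projection on $\T^2$ defining a line bundle of degree one. Expanding $e$ in its Fourier series gives $L(e(v,v_n))=O(n)$. But $|\langle\xi,e(v,v_n)\rangle|$ grows exponentially, which contradicts \eqref{index}. \qed

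\medskip
Voiculescu \cite{Vo90} found a related obstruction for the regular representation of solvable groups of exponential growth.

\subsection{A countable subshift}

Let $X\subseteq\{0,1\}^\Z$ consist of the indicator functions of all intervals, including the empty and the unbounded ones. Let $\tau$ be the shift, $(\tau x)_k=x_{k+1}$. The space $X$ is countable and the action is topologically free. For $1\leq n\leq\infty$, let $x^{(n)}$ be the indicator function of $[0,n)$. For finite $n$ this is an isolated point, and we let $e_n\in C(X)$ be the corresponding projection.

We first construct the class. For $f\in C(X,\Z)$, put $m_n(f)=\sum_k(f(\tau^kx^{(n)})-f(0))$. This is a finite sum, it is shift invariant, and it is an affine function of $n$ for large $n$. So for any integers $c_n$, the formula
$$m=\sum_{n\geq1}c_n(m_n-2m_{n+1}+m_{n+2})$$
defines an invariant homomorphism $C(X,\Z)\to\Z$. Since $m_n(e_j)=\delta_{nj}$, we can choose the $c_n$ recursively so that $m(e_n)=2^n$. By the Pimsner--Voiculescu sequence and the UCT, there is $\xi\in K^0(A)$ with $\langle\xi,e_n\rangle=2^n$ for all $n$.

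Suppose that $\mathcal A$ is dense. Let $P$, $q$ and $r$ be the indicator functions of the sets
$$\{x_0=1\},\qquad\{x_{-1}=0,\ x_0=1\},\qquad\{x_0=1,\ x_1=0\}.$$
Composing the module with an inner automorphism, we may assume that these three commuting projections lie in $\mathcal A$. The partial isometry $PuP$ has source projection $P-r$ and range projection $P-q$. By approximation and polar decomposition, $\mathcal A$ contains a partial isometry $S$ with the same source and range.

The corner $qAq$ is the algebra of continuous functions on $\{1,2,\ldots,\infty\}$. Put $t_j=qS^{*j}S^jq$, so that $L(t_j)=O(j)$. In the representation $\pi_{x^{(\infty)}}$ we have $r=0$, and hence $t_j(\infty)=1$. In $\pi_{x^{(n)}}$, the projections $q$ and $P$ have ranks $1$ and $n$. Telescoping gives $\sum_jS^jqS^{*j}\leq P$, and taking traces gives $\sum_jt_j(n)\leq n$. This is a form of Kac's lemma on return times. As $t_j(n)$ is non-increasing in $j$, we get $t_j(n)\leq n/j$.

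Fix $n_0$, and put $j=2n_0$ and $s_k=\min_{n\geq k}t_j(n)$. Then $s_{n_0}\leq\frac12$ and $s_k\to1$. Since $\sum_k1/(4k^2)<\frac12$, there is $k\geq n_0$ with $s_{k+1}-s_k\geq1/(4k^2)$. Then $t_j(k)=s_k$, and the interval $(s_k,s_{k+1})$ contains at most $k-1$ values of $t_j$. So it contains a gap of length $1/(4k^3)$ in the spectrum of $t_j+1-q$.

Let $e$ be the spectral projection below this gap. It is a finite sum of projections $e_n$ that includes $e_k$, so $\langle\xi,e\rangle\geq2^k$. The Riesz formula gives $L(e)=O(k^6j)=O(k^7)$, with a constant independent of $n_0$. For large $n_0$ this contradicts \eqref{index}. \qed

\end{document}
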